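\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\mathbf}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\polylog}{\mathrm{polylog}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Exact Exponent in the Separation of\\ AC$^0[\oplus]$ Formulas and Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duplicating shared gates turns a depth-$d$ circuit with $n$ gates into a depth-$d$ formula with at most $n^{d-1}$ gates. We prove that the exponent $d-1$ is optimal in the $\AC^0[\oplus]$ basis. For every fixed $d\ge2$, we give explicit monotone depth-$d$ circuits of size $n$ such that every equivalent depth-$d$ $\AC^0[\oplus]$ formula has size at least $n^{d-1}/\polylog(n)$. For all $d=o(\frac{\log n}{\log\log n})$, the lower bound is $n^{(1-o(1))(d-1)}$. The previous bound, due to Rossman and Srinivasan, was $n^{\Omega(d)}$ for a non-explicit function. Even without parity gates, the exponent $d-1$ was, to our knowledge, known only for $d\le3$.
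\medskip

\textbf{AC$^{\textbf 0}$[$\pmb\oplus$] formula lower bound.}
We remove the constant factor that the polynomial method loses at each layer. Depth-$d$ formulas of size $s$ have $2^{-t}$-error probabilistic polynomials over $\F_2$ of degree $(t+1)(\frac{\log_2 s}{d-1}+50)^{d-1}$. We also construct a monotone DNF of width $k$, with $2^kk^{O(1)}$ terms and $k^{O(1)}$ variables, whose $(d-1)$-fold alternating composition has vanishing correlation, under a suitable distribution, with all polynomials of degree less than $k^{d-1}$. Formulas of depth $d$ for this function therefore have size at least $2^{(d-1)(k-50)}$.
\medskip

\textbf{Monotone AC$^{\textbf 0}$ circuit upper bound.}
The same function has explicit monotone depth-$d$ circuits of size $2^kk^{O(d)}$.
\end{abstract}

\section{Introduction}

A circuit may use the output of a gate many times, whereas a formula must recompute it each time. How much this reuse can save is unknown for general Boolean circuits. In bounded depth there is a precise benchmark: a depth-$d$ circuit with $n$ gates unfolds into a depth-$d$ formula with at most $n^{d-1}$ gates. This paper asks whether any simulation can achieve a smaller exponent.

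For the $\AC^0$ basis (AND and OR gates of unbounded fan-in, and negations), Rossman \cite{Ros15} used the Switching Lemma \cite{Has86} to show that size $n^{\Omega(d)}$ can be necessary when $d\le O(\frac{\log n}{\log\log n})$; see also \cite{HMS}. Rossman and Srinivasan \cite{RS} obtained the same conclusion for the $\AC^0[\oplus]$ basis, which also contains parity gates. Their proof uses the polynomial method \cite{Raz87,Smo87,Smo93} and a randomly constructed Approximate Majority function. They also gave a super-polynomial separation for $\omega(1)\le d\le o(\log n)$. Later work on the coin problem \cite{LSSTV,LST} gave explicit functions whose depth-$d$ $\AC^0[\oplus]$ formula size is known up to a polynomial.

All of these results lose a constant factor in the exponent, so they do not determine the cost of the simulation at any given depth. Hirahara \cite{Hir17} asked whether $\AC^0$ formulas of size $n^{d-1.01}$ are insufficient, and proved that they are when $d=3$. For larger $d$, the exact exponent is known for formulas satisfying a syntactic invariance condition \cite{Ros18}. We are not aware of such a result for unrestricted $\AC^0$ formulas of any depth $d\ge4$, or for $\AC^0[\oplus]$ formulas of any depth $d\ge3$.

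We answer Hirahara's question at every fixed depth, even when the formula may use parity gates and the circuit must be monotone.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large and let $2\le d\le\frac{1}{500}\log n$. There is an explicit monotone depth-$d$ circuit, with at most $n$ variables and at most $n$ gates, for which the following holds.
\begin{enumerate}[\normalfont(i)]
\item If $d\le\frac{\log n}{54\log\log n}$, then every equivalent depth-$d$ $\AC^0[\oplus]$ formula has size at least
\[
 \left(\frac{n}{(\log n)^{27d}}\right)^{d-1}.
\]
This is $n^{d-1}/\polylog(n)$ for fixed $d$, and $n^{(1-o(1))(d-1)}$ for $d=o(\frac{\log n}{\log\log n})$.
\item If $d>\frac{\log n}{54\log\log n}$, then every equivalent depth-$d$ $\AC^0[\oplus]$ formula has size at least $2^{(d-1)n^{1/(54d)}/4}$. This is super-polynomial for $d=o(\log n)$.
\end{enumerate}
\end{theorem}

For fixed $d$, part (i) matches the unfolding bound up to a polylogarithmic factor. It is at least $n^{(d-1)/2}$ throughout its range, and replacing $n$ by a power of $n$ accommodates any $d\le O(\frac{\log n}{\log\log n})$. Theorem \ref{thm:main} thus contains both separations of \cite{RS}, now for explicit functions. The lower bound also holds on average (Theorem \ref{thm:lower}), and it sharpens the size-hierarchy theorems of \cite{LSSTV,LST} (Corollary \ref{cor:hierarchy}).

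\subsection{Proof outline}

The polynomial method compares two quantities: the degree needed to approximate a small formula, and the degree needed to approximate the hard function. Losing a constant factor per layer in either one changes the exponent of the final bound. We therefore have to make both estimates sharp.

\paragraph{Sharp polynomial approximation.}
Razborov \cite{Raz87} approximates an OR gate by a product of random parities of its inputs. Rossman and Srinivasan \cite{RS} adapt this to formulas by giving each subformula an error budget proportional to its size. We keep both ideas. The constant lost in \cite{RS} arises from the error reduction of \cite{KS} and from composing with the polynomial for the gate. We instead write each factor of Razborov's product as a telescoping sum of increasingly accurate approximations, expand the product, and discard the terms of high degree. This step is similar in spirit to Sherstov's construction of robust polynomials over the reals \cite{She13}. The resulting loss at each layer is only an additive constant in the logarithm of the fan-in.

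\paragraph{A degree lower bound that composes.}
The Approximate Majority constructions of \cite{OW,Ama09,RS} amplify the bias of their input by about $\ln m$ at a layer of fan-in $m$. The polynomial approximation pays $\log_2m$ for that layer. To close this gap we use a different hard function and a different lower bound argument.

Take a multiset $\Omega$ of inputs, and filter the space of functions on $\Omega$ so that multiplication by a variable raises the level by at most $1$. Suppose multiplication by $g$ raises it by at most $\Delta$, and the part that raises it by exactly $\Delta$ has rank $r$. Then every polynomial of degree less than $\Delta$ disagrees with $g$ on at least $r$ points of $\Omega$. We call this structure a \emph{witness}. It is a form of Smolensky's dimension argument \cite{Smo87,Smo93}. Its closest recent relatives are the weighted bases that Chattopadhyay et al.\ \cite{CHLLTV} use for the XOR of Majorities, and the degree-gap argument of Byramji, Dahiya and Lovett \cite{BDL} for Majority on two Hamming layers. We do not use the theorems of these papers.

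The main new step, Lemma \ref{lem:compose}, shows that witnesses survive composition with a suitable DNF $G$ of width $k$. The parameter $\Delta$ is multiplied by exactly $k$, and the rank stays close to $|\Omega|/2$. The new multiset consists of the inputs satisfying exactly one term of $G$, together with many copies of the inputs satisfying no term. Each copy is linked to the inputs of the first kind through its own linear combination of the terms. The rank is then computed from Vandermonde matrices.

\paragraph{Small circuits.}
The terms of $G$ form a Nisan--Wigderson design \cite{NW}. Limaye et al.\ \cite{LSSTV} used these designs, together with correlation inequalities, to reduce the number of variables in formulas for the coin problem. Here they give a DNF with $2^kk^{O(1)}$ terms on only $k^{O(1)}$ variables. A circuit for the composed function evaluates each copy of $G$ once, so it pays the factor $2^k$ only once. The lower bound shows that a formula must pay it $d-1$ times.

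\section{Preliminaries}

Logarithms are to base $2$. An $\AC^0[\oplus]$ \emph{circuit} consists of AND, OR and XOR gates of unbounded fan-in. Its inputs are variables and constants, and any wire, including the output, may be negated at no cost. Its \emph{size} is the number of gates, which we take to be at least $1$. Its \emph{depth} is the largest number of gates on a path, and ``depth $d$'' means depth at most $d$. A \emph{formula} is a circuit in which each gate feeds at most one wire. A \emph{monotone} circuit has no XOR gates and no negations. A family of circuits is \emph{explicit} if each member can be constructed from its parameters in deterministic time polynomial in its size.

We may assume that no gate is fed twice by the same gate. Unfolding a depth-$d$ circuit of size $S$ creates one gate for each path of gates starting at the output. The resulting formula has size at most $\sum_{j<d}(S-1)^j\le S^{d-1}$.

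For $G:\{0,1\}^N\to\{0,1\}$ and a Boolean function $g$, we write $G\circ g$ for $G$ applied to $N$ copies of $g$ on disjoint variables. The dual of $G$ is $G^*(x)=\neg G(\neg x_1,\dots,\neg x_N)$. For a finite multiset $\Omega$ of inputs, put
\[
 \Cor_\Omega(f,g)=\bigl|\E_{x\in\Omega}(-1)^{f(x)+g(x)}\bigr|.
\]

We use Harris's inequality \cite{Har60} in the following form. Given independent random variables with values in finite totally ordered sets, any two decreasing events $\mathcal E$ and $\mathcal G$ satisfy $\Pr[\mathcal E\cap\mathcal G]\ge\Pr[\mathcal E]\Pr[\mathcal G]$.

\paragraph{The hard function.}
Fix an integer $k\ge50$ for the rest of the paper. Let $q$ and $m$ be the powers of two satisfying
\[
 k^{25}\le q<2k^{25},\qquad 2^kk^9\le m<2^{k+1}k^9.
\]
Put $N=kq\le k^{27}$ and identify $[N]$ with $[k]\times\F_q$. Write $m=q_0q^\ell$ with integers $1\le q_0<q$ and $\ell\ge0$. Since $m<q^k$, we have $\ell<k$. Fix distinct $z_1,\dots,z_k\in\F_q$ and a set $L\subseteq\F_q$ of size $q_0$.

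There are exactly $m$ univariate polynomials over $\F_q$ of degree at most $\ell$ whose degree-$\ell$ coefficient lies in $L$. Call them $R_1,\dots,R_m$, and define
\[
 T_i=\{(j,R_i(z_j)):j\in[k]\}\subseteq[N],
 \qquad
 G(x)=\bigvee_{i=1}^m\ \bigwedge_{v\in T_i}x_v.
\]
We call the sets $T_i$ \emph{terms}, and write $j\sim i$ if $j\ne i$ and $T_i\cap T_j\ne\emptyset$.

\begin{lemma}\label{lem:design}
The terms are distinct sets of size $k$, and for each $i$ we have $\sum_{j\sim i}3^{|T_i\cap T_j|}\le6k^{-24}m$.
\end{lemma}

\begin{proof}
Distinct polynomials of degree at most $\ell$ agree on at most $\ell$ points, so $|T_i\cap T_j|\le\ell<k$ for $j\ne i$. Let $1\le u\le\ell$. For uniformly random $j$, the values of $R_j$ at any $u$ distinct points are uniform in $\F_q^u$. Hence at most $\binom kuq^{-u}m\le k^{-24u}m$ indices $j$ have $|T_i\cap T_j|=u$. The sum is therefore at most $m\sum_{u\ge1}(3k^{-24})^u\le6k^{-24}m$.
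\end{proof}

\begin{definition}\label{def:f}
Let $f_0$ be a single variable. Let $f_{h+1}=G\circ f_h$ if $h$ is even, and $f_{h+1}=G^*\circ f_h$ if $h$ is odd.
\end{definition}

Thus $f_h$ is a monotone function of $N^h$ variables. Our hard function for depth $d$ is $f_{d-1}$.

\section{Lower Bound}

This section proves that depth-$d$ $\AC^0[\oplus]$ formulas for $f_{d-1}$ have size at least $2^{(d-1)(k-50)}$.

\subsection{Polynomial approximation}

An \emph{$\eps$-error probabilistic polynomial} for $f$ is a random polynomial $\mb P$ over $\F_2$ such that $\Pr[\mb P(x)\ne f(x)]\le\eps$ for each input $x$. Let $D_\eps(f)$ be the least $D$ for which there is such a $\mb P$ whose degree is always at most $D$.

Recall Razborov's observation \cite{Raz87}: the XOR of a uniformly random subset of some bits is $0$ if all the bits are $0$, and is uniformly distributed otherwise. It follows that a single gate whose inputs are literals satisfies $D_{2^{-t}}\le t+1$ for every integer $t\ge0$.

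\begin{lemma}\label{lem:product}
Let $a,\lambda\ge0$. Suppose that Boolean functions $g_1,\dots,g_w$ satisfy $D_{2^{-u}}(g_j)\le a+\lambda u$ for all $j$ and all integers $u\ge0$. Then, for every integer $t\ge0$,
\[
 D_{2^{-t}}(g_1\cdots g_w)\le aw+\lambda(6w+2t).
\]
\end{lemma}

\begin{proof}
Let $J=6w+2t$. For $j\in[w]$ and $0\le u\le J$, independently choose a $2^{-u}$-error probabilistic polynomial $\mb P_{j,u}$ for $g_j$ of degree at most $a+\lambda u$. Put $\mb Q_{j,0}=\mb P_{j,0}$, and $\mb Q_{j,u}=\mb P_{j,u}-\mb P_{j,u-1}$ for $u\ge1$. The polynomial
\[
 \mb R=\sum_{\substack{u_1,\dots,u_w\ge0\\u_1+\dots+u_w\le J}}\ \prod_{j=1}^w\mb Q_{j,u_j}
\]
has degree at most $aw+\lambda J$.

Fix an input $x$. Let $\tau_j$ be the least $\tau\in\{0,\dots,J+1\}$ such that $\mb P_{j,u}(x)=g_j(x)$ whenever $\tau\le u\le J$. Then $\mb Q_{j,u}(x)=0$ for $\tau_j<u\le J$. So if $\sum_j\tau_j\le J$, we have
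\[
 \mb R(x)=\prod_j\sum_{u\le\tau_j}\mb Q_{j,u}(x)=\prod_j\mb P_{j,\tau_j}(x)=\prod_jg_j(x).
\]
For $\tau\ge1$, the event $\tau_j=\tau$ requires $\mb P_{j,\tau-1}$ to err at $x$, so it has probability at most $2^{1-\tau}$. Hence $\E[2^{\tau_j/2}]\le1+\sum_{\tau\ge1}2^{1-\tau/2}<8$. The $\tau_j$ are independent, and Markov's inequality gives $\Pr[\sum_j\tau_j>J]\le8^w2^{-J/2}=2^{-t}$.
\end{proof}

A \emph{top sum} of a formula is the XOR of some of the inputs to its output gate, or the negation of such an XOR.

\begin{theorem}\label{thm:approx}
Let $F$ be an $\AC^0[\oplus]$ formula of depth $d\ge2$ and size $s$, and put $y=\frac{\log s}{d-1}+50$. For all integers $u,t\ge0$:
\begin{enumerate}[\normalfont(a)]
\item every top sum $g$ of $F$ satisfies $D_{2^{-u}}(g)\le y^{d-1}+3(u-8)y^{d-2}$;
\item $D_{2^{-t}}(F)\le(t+1)y^{d-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $d$. Put $h=d-2$, $a=y^{h+1}-24y^h$ and $\lambda=3y^h$. The bound in (a) is then $a+\lambda u$, and $a+8\lambda=y^{h+1}$.

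\emph{Proof of (a).} Inputs of the output gate that are literals or constants have exact polynomials of degree at most $1\le a$. The other inputs are subformulas $F_i$ of depth $h+1$, whose sizes satisfy $s_i\ge1$ and $\sum_is_i\le s$. Put $\lambda_i=(\frac{\log s_i}{h}+50)^h$ if $h\ge1$, and $\lambda_i=1$ if $h=0$. By (b) at depth $d-1$, or by the single-gate bound if $h=0$, we have $D_{2^{-t}}(F_i)\le(t+1)\lambda_i$ for all integers $t\ge0$.

Take $t=u+\lceil\log(s/s_i)\rceil$. This approximates $F_i$ with error at most $2^{-u}s_i/s$ and degree at most
\[
 \lambda_i\bigl(\log(s/s_i)+2\bigr)+\lambda_iu.
\]
Adding the relevant polynomials approximates $g$ with error at most $2^{-u}$. It remains to check that
\begin{equation}\label{eq:two}
 \lambda_i\le\lambda
 \qquad\text{and}\qquad
 \lambda_i\bigl(\log(s/s_i)+2\bigr)\le a.
\end{equation}
If $h=0$, both are immediate, since $a=\log s+26$. Let $h\ge1$. Then $\lambda_i\le(\frac{h+1}{h}y)^h\le3y^h$. Next, $\lambda_i(\log(s/s_i)+2)$ is a product of $h+1$ positive numbers with sum $\log s+50h+2=(h+1)y-48$. By the AM--GM inequality, it is at most
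\[
 \Bigl(y-\frac{48}{h+1}\Bigr)^{h+1}\le y^{h+1}\exp(-48/y)\le y^{h+1}\Bigl(1-\frac{24}{y}\Bigr)=a.
\]
Here we used $y\ge50$ and the inequality $\exp(-z)\le1-z/2$ for $0\le z\le1$. This proves \eqref{eq:two}.

\emph{Proof of (b).} If the output gate is XOR, then $F$ is itself a top sum, and $a+\lambda t\le(t+1)y^{h+1}$. Otherwise $F$ or $\neg F$ is an OR of the inputs to the output gate or of their negations. We may assume this holds for $F$.

Let $g_1,\dots,g_{t+1}$ be the XORs of independent uniformly random subsets of the arguments of this OR. At each input, $1+\prod_j(1+g_j)$ differs from $F$ with probability at most $2^{-t-1}$. For each choice of the subsets, the functions $1+g_j$ are top sums. By (a) and Lemma \ref{lem:product}, their product has a $2^{-t-1}$-error probabilistic polynomial of degree at most $(t+1)(a+8\lambda)=(t+1)y^{h+1}$. The total error is at most $2^{-t}$.
\end{proof}

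\subsection{Witnesses for degree lower bounds}

Fix an infinite field $K$ containing $\F_2$. A \emph{filtration} of a finite-dimensional $K$-space $W$ is an increasing sequence of subspaces $(W_t)_{t\in\mathbb Z}$ with $W_t=0$ for $t<0$ and $W_t=W$ for large $t$. Its graded space is $\gr W=\bigoplus_tW_t/W_{t-1}$. A subspace $V\subseteq W$ determines the graded subspace
\[
 \gr V=\bigoplus_t\bigl((V\cap W_t)+W_{t-1}\bigr)/W_{t-1}\subseteq\gr W,
\]
which has dimension $\dim V$. A basis of $W$ with integer weights $\wt(\cdot)$ is \emph{adapted} if each $W_t$ is spanned by the basis vectors of weight at most $t$. Lifting a homogeneous basis of $\gr W$ gives an adapted basis.

A linear map $M:W\to W$ has \emph{order at most $\Delta$} if $MW_t\subseteq W_{t+\Delta}$ for all $t$. It then induces maps $W_t/W_{t-1}\to W_{t+\Delta}/W_{t+\Delta-1}$. Their direct sum is the \emph{$\Delta$-symbol} of $M$, a linear map on $\gr W$.

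If $\Omega$ is a multiset of inputs, then $K^\Omega$ has one coordinate for each occurrence of an input. Every Boolean function acts on $K^\Omega$ by pointwise multiplication.

\begin{definition}\label{def:witness}
Let $\Delta\ge1$ be an integer. A \emph{$\Delta$-witness} for a Boolean function $g$ is a finite nonempty multiset $\Omega$ of inputs, together with a filtration of $W=K^\Omega$, such that each variable has order at most $1$ and $g$ has order at most $\Delta$.

The \emph{rank} $r$ of the witness is the rank of the $\Delta$-symbol of $g$. Let $n_0$ and $n_1$ count the elements of $\Omega$ on which $g$ is $0$ and $1$, respectively. The witness is \emph{good} if
\[
 r\ge(1-k^{-4})n_1\qquad\text{and}\qquad r\ge(1-k^{-2})n_0.
\]
\end{definition}

The functions $g$ and $\neg g=1+g$ have the same $\Delta$-symbol. So a witness for $g$ is also a witness for $\neg g$, with the same rank and with $n_0$ and $n_1$ exchanged.

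\begin{lemma}\label{lem:rank}
Given a $\Delta$-witness for $g$ of rank $r$, every polynomial $P$ over $\F_2$ of degree less than $\Delta$ disagrees with $g$ on at least $r$ elements of $\Omega$. In particular, $r\le\min(n_0,n_1)$. If the witness is good, then $\Cor_\Omega(g,P)\le k^{-2}$.
\end{lemma}

\begin{proof}
Multiplication by $P$ has order at most $\Delta-1$, so $g+P$ and $g$ have the same $\Delta$-symbol. The image of this symbol lies in $\gr((g+P)W)$. Hence $r\le\dim(g+P)W$, and this dimension is the number of disagreements. Constant polynomials give $r\le\min(n_0,n_1)$. Applying the bound to both $P$ and $1+P$ gives $\Cor_\Omega(g,P)\le1-2r/|\Omega|$, which is at most $k^{-2}$ for a good witness.
\end{proof}

\begin{lemma}\label{lem:basis}
Given a $\Delta$-witness for $g$ of rank $r$, the space $W$ has an adapted basis consisting of $n_1$ \emph{top} vectors, $r$ \emph{active} vectors and $n_0-r$ \emph{idle} vectors, with the following properties.
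\begin{enumerate}[\normalfont(a)]
\item The top vectors form a basis of $gW$. In particular, they vanish wherever $g=0$.
\item The map $e\mapsto ge$ sends the active vectors injectively to top vectors, and $\wt(ge)=\wt(e)+\Delta$ for active $e$.
\item If $e$ is top or idle, then $ge\in W_{\wt(e)+\Delta-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the $\Delta$-symbol of $g$. Since $g$ is the identity on $gW$ and $\Delta\ge1$, we have a chain of graded subspaces
\[
 \operatorname{im}\sigma\subseteq\gr(gW)\subseteq\ker\sigma.
\]
Choose a homogeneous basis of a graded complement of $\ker\sigma$. Its lifts to $W$ are the active vectors. For active $e$, the classes of the vectors $ge$ form a homogeneous basis of $\operatorname{im}\sigma$. Extend it to a homogeneous basis of $\gr(gW)$, and lift the new elements to $gW$. These lifts and the vectors $ge$ are the top vectors. Finally, extend to a homogeneous basis of $\ker\sigma$ and lift the new elements to obtain the idle vectors. Property (c) holds because the classes of the top and idle vectors lie in $\ker\sigma$.
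\end{proof}

\subsection{Composing witnesses}

\begin{lemma}\label{lem:compose}
If $g$ has a good $\Delta$-witness, then $\neg(G\circ g)$ has a good $k\Delta$-witness.
\end{lemma}

\begin{proof}
Let $\Omega,W,r,n_0,n_1$ describe the given witness, and fix a basis as in Lemma \ref{lem:basis}. Write $f=G\circ g$. We construct a $k\Delta$-witness for $f$ whose parameters satisfy
\begin{equation}\label{eq:goal}
 r'\ge(1-k^{-4})n_0'\qquad\text{and}\qquad r'\ge(1-k^{-2})n_1'.
\end{equation}
It is then a good witness for $\neg f$.

\paragraph{Parameters.}
Put
\[
 \alpha=\frac r{|\Omega|},\qquad p=\frac{n_1}{|\Omega|},\qquad \nu=m\alpha^k,\qquad b=\bigl\lfloor(1-\tfrac14k^{-2})\nu\bigr\rfloor.
\]
Goodness and the bound $r\le\min(n_0,n_1)$ imply $\frac12(1-k^{-2})\le\alpha\le\frac12$ and $\alpha\le p\le\alpha/(1-k^{-4})$. Consequently,
\begin{equation}\label{eq:params}
 \tfrac13\le\alpha\le p\le\tfrac23,\qquad
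 \tfrac12k^9\le\nu\le2k^9,\qquad
 mp^k\le\frac{\nu}{1-k^{-3}},\qquad
 b\ge(1-\tfrac12k^{-2})\nu.
\end{equation}

\paragraph{The product space.}
Let $U=K^{\Omega^N}=W^{\otimes N}$. Let $B$ be its basis of tensors $\beta=\beta_1\otimes\dots\otimes\beta_N$ of basis vectors of $W$. Filter $U$ by the weights $\wt(\beta)=\sum_v\wt(\beta_v)$. Each variable of $f$ has order at most $1$ on $U$, and each function
\[
 \chi_i(\omega)=\prod_{v\in T_i}g(\omega_v)
\]
has order at most $k\Delta$.

For $\omega\in\Omega^N$ and $\beta\in B$, define
\[
 Y(\omega)=\{v:g(\omega_v)=1\},\qquad A(\beta)=\{v:\beta_v\text{ is top}\}.
\]
Partition $\Omega^N$ into $X_0,X_1,X_2$ according to whether $Y(\omega)$ contains no term, exactly one term, or at least two terms. Partition $B$ into $B_0,B_1,B_2$ in the same way, using $A(\beta)$.

Each set $A\subseteq[N]$ arises from exactly $n_1^{|A|}n_0^{N-|A|}$ points and from the same number of tensors. Hence $|B_j|=|X_j|$ for $j=0,1,2$. Moreover, by Lemma \ref{lem:basis}(a),
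\begin{equation}\label{eq:support}
 \beta(\omega)\ne0\quad\Longrightarrow\quad A(\beta)\subseteq Y(\omega).
\end{equation}
Let $I\subseteq U$ be the space of functions vanishing on $X_0$. By \eqref{eq:support} and a count of dimensions, $B_1\cup B_2$ is a basis of $I$. Note also that $\chi_iU\subseteq I$.

\paragraph{Construction of the new witness.}
Let $\Omega'$ consist of $b$ copies of $X_0$ and one copy of $X_1$, and let $W'=K^{\Omega'}$. On $\Omega'$, the function $f$ is the indicator of $X_1$. Thus $n_0'=b|X_0|$ and $n_1'=|X_1|$.

Choose distinct nonzero $\theta_1,\dots,\theta_m\in K$. For $c\in[b]$, let
\[
 \phi_c=\sum_{i=1}^m\theta_i^{\,c}\chi_i.
\]
Define linear maps $\pi_0:I\to W'$ and $\pi_1,\dots,\pi_b:U\to W'$ as follows.
\begin{itemize}
\item $\pi_0(\psi)$ equals $\psi$ on $X_1$, and is zero on every copy of $X_0$.
\item For $c\in[b]$, $\pi_c(\psi)$ equals $\psi$ on the $c$th copy of $X_0$, is zero on the other copies, and equals $\phi_c\psi$ on $X_1$.
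\end{itemize}
Set
\[
 W'_t=\pi_0(I\cap U_t)+\sum_{c=1}^b\pi_c(U_t).
\]
This is a filtration of $W'$. Indeed, $\pi_0(I)$ consists of all functions supported on $X_1$, and $\pi_c(U)$ then supplies all functions supported on the $c$th copy of $X_0$.

Multiplication by a variable preserves $I$ and commutes with $\pi_0,\dots,\pi_b$. It therefore has order at most $1$ on $W'$. Furthermore,
\begin{equation}\label{eq:action}
 f\,\pi_0(\psi)=\pi_0(\psi),\qquad f\,\pi_c(\psi)=\pi_0(\phi_c\psi)\quad(c\in[b]).
\end{equation}
So $f$ has order at most $k\Delta$, and we have a $k\Delta$-witness for $f$.

\paragraph{An adapted basis.}
We claim that the vectors
\begin{equation}\label{eq:newbasis}
 \pi_c(\beta)\quad(\beta\in B_0,\ c\in[b]),\qquad\qquad\pi_0(\beta)\quad(\beta\in B_1),
\end{equation}
each with weight $\wt(\beta)$, form an adapted basis of $W'$.

The spaces $U_t$ and $I\cap U_t$ are spanned by elements of $B$ of weight at most $t$. If $\beta\in B_2$, then $\beta$ vanishes on $X_0\cup X_1$ by \eqref{eq:support}, so all its images are zero. If $\beta\in B_1$ and $T_i\subseteq A(\beta)$, then $\beta$ vanishes on $X_0$ and at all points of $X_1$ whose unique term is not $T_i$. At the remaining points of $X_1$ we have $\phi_c=\theta_i^{\,c}$. Hence $\pi_c(\beta)=\theta_i^{\,c}\pi_0(\beta)$.

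It follows that $W'_t$ is spanned by the vectors in \eqref{eq:newbasis} of weight at most $t$. The whole list has $b|B_0|+|B_1|=\dim W'$ members, which proves the claim.

\paragraph{The rank.}
For $\beta\in B$, let $\Gamma(\beta)$ be the set of $i\in[m]$ such that
\begin{enumerate}[(1)]
\item $\beta_v$ is active for every $v\in T_i$, and
\item there is no $j\sim i$ with $T_j\setminus T_i\subseteq A(\beta)$.
\end{enumerate}
Fix $\beta\in B_0$ and $i\in[m]$. If (1) fails, then $\chi_i\beta\in I\cap U_{\wt(\beta)+k\Delta-1}$ by Lemma \ref{lem:basis}(c). If (1) holds, then by Lemma \ref{lem:basis}(b), $\chi_i\beta$ is an element of $B$ of weight $\wt(\beta)+k\Delta$, with $A(\chi_i\beta)=A(\beta)\cup T_i$. Since $A(\beta)$ contains no term, this element lies in $B_1$ if (2) holds. Otherwise it lies in $B_2$ and is killed by $\pi_0$. So \eqref{eq:action} gives
\[
 f\,\pi_c(\beta)\equiv\sum_{i\in\Gamma(\beta)}\theta_i^{\,c}\,\pi_0(\chi_i\beta)\pmod{W'_{\wt(\beta)+k\Delta-1}}.
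\]

The tensors $\chi_i\beta$, for $\beta\in B_0$ and $i\in\Gamma(\beta)$, are all distinct. Indeed, $T_i$ is the unique term in $A(\chi_i\beta)$, and $\beta$ can then be recovered by Lemma \ref{lem:basis}(b). Thus, in the basis \eqref{eq:newbasis}, the $k\Delta$-symbol of $f$ splits into blocks with disjoint rows and disjoint columns, one for each $\beta\in B_0$. The block for $\beta$ is $(\theta_i^{\,c})_{i\in\Gamma(\beta),\,c\in[b]}$. This is a Vandermonde matrix with its rows scaled by nonzero factors, so it has full rank. Therefore
\begin{equation}\label{eq:rank}
 r'=\sum_{\beta\in B_0}\min\{b,|\Gamma(\beta)|\}.
\end{equation}

\paragraph{Most blocks have rank $b$.}
Choose $\beta$ uniformly from all of $B$. Its factors are independent, and each is active with probability $\alpha$ and top with probability $p$. Let $Z$ count the indices $i$ satisfying (1). Then $\E Z=\nu$. By Lemma \ref{lem:design} and the bound $\alpha\ge\frac13$,
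\[
 \operatorname{Var}Z\le\nu+\sum_i\sum_{j\sim i}\alpha^{2k-|T_i\cap T_j|}\le\nu+6k^{-24}\nu^2.
\]
Chebyshev's inequality and \eqref{eq:params} give
\[
 \Pr[Z<b]\le16k^4\bigl(\nu^{-1}+6k^{-24}\bigr)\le32k^{-5}+96k^{-20}.
\]
Again by Lemma \ref{lem:design} and \eqref{eq:params}, the probability that some $i$ satisfies (1) but not (2) is at most
\[
 \sum_i\sum_{j\sim i}\alpha^kp^{k-|T_i\cap T_j|}\le\nu\cdot mp^k\cdot6k^{-24}\le12\nu^2k^{-24}\le48k^{-6}.
\]
Since $k\ge50$, these two bounds sum to at most $k^{-4}$. Hence $\Pr[|\Gamma(\beta)|\ge b]\ge1-k^{-4}$.

Order the three types of factors by $\text{active}<\text{idle}<\text{top}$. The events $\beta\in B_0$ and $|\Gamma(\beta)|\ge b$ depend only on the types, and both are decreasing. Harris's inequality gives
\[
 \Pr\bigl[\,|\Gamma(\beta)|\ge b\bigm|\beta\in B_0\,\bigr]\ge1-k^{-4}.
\]
By \eqref{eq:rank}, we get $r'\ge(1-k^{-4})b|X_0|$. This is the first inequality in \eqref{eq:goal}.

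\paragraph{The size of $X_1$.}
Consider the points of $X_1$ whose unique term is $T_i$, and group them by their coordinates outside $T_i$. Each group has exactly $n_1^k$ members. Each of the other $|\Omega|^k-n_1^k$ ways to fill in the coordinates in $T_i$ gives a point of $X_0$, because it destroys $T_i$ and creates no new term. Different groups give different points. Summing over $i$, we obtain
\[
 |X_1|\le\frac{mp^k}{1-p^k}\,|X_0|.
\]
Now use \eqref{eq:params} and the bound $p^k\le(2/3)^k\le k^{-4}$ to conclude that
\[
 r'\ge(1-k^{-4})\,\frac{b\,(1-p^k)}{mp^k}\,|X_1|
 \ge(1-k^{-4})^2(1-\tfrac12k^{-2})(1-k^{-3})\,|X_1|\ge(1-k^{-2})\,|X_1|.
\]
This is the second inequality in \eqref{eq:goal}.
\end{proof}

The two constants in the definition of a good witness do not deteriorate under composition. We can therefore apply Lemma \ref{lem:compose} any number of times.

\begin{corollary}\label{cor:degree}
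For every $h\ge0$, there is a multiset $\Omega_h$ of inputs such that $\Cor_{\Omega_h}(f_h,P)\le k^{-2}$ for all polynomials $P$ over $\F_2$ of degree less than $k^h$.
\end{corollary}

\begin{proof}
Let $g_0$ be a single variable $x$. Take $\Omega_0=\{0,1\}$ with the basis $1,x$ of weights $0,1$. This is a $1$-witness with $r=n_0=n_1=1$, so it is good. Define $g_{h+1}=\neg(G\circ g_h)$. By Lemma \ref{lem:compose}, $g_h$ has a good $k^h$-witness. By induction, $g_h=f_h$ for even $h$ and $g_h=\neg f_h$ for odd $h$. Now apply Lemma \ref{lem:rank}.
\end{proof}

\subsection{The formula lower bound}

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $1/k\le\eps\le1$. If a depth-$d$ $\AC^0[\oplus]$ formula $F$ satisfies $\Cor_{\Omega_{d-1}}(F,f_{d-1})\ge\eps$, then $F$ has size at least $\eps^3\,2^{(d-1)(k-50)}$. In particular, every depth-$d$ $\AC^0[\oplus]$ formula computing $f_{d-1}$ has size at least $2^{(d-1)(k-50)}$.
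\end{theorem}

\begin{proof}
Write $f=f_{d-1}$ and $\Cor=\Cor_{\Omega_{d-1}}$. Suppose that $F$ has size $s<\eps^32^{(d-1)(k-50)}$. Put $y=\frac{\log s}{d-1}+50$ and $u=8+\lfloor\log(1/\eps)\rfloor$, so that $2^{-u}\le\eps/128$. By Theorem \ref{thm:approx}(a), every top sum $g$ of $F$ satisfies
\[
 D_{2^{-u}}(g)\le y^{d-1}+3\log(1/\eps)\,y^{d-2}\le\Bigl(y+\frac{3\log(1/\eps)}{d-1}\Bigr)^{d-1}<k^{d-1}.
\]
Corollary \ref{cor:degree} then gives $\Cor(g,f)\le k^{-2}+2\cdot2^{-u}$.

If the output gate is XOR, then $F$ is a top sum, and this contradicts $\Cor(F,f)\ge\eps$. Otherwise, after negating $F$ if necessary, $F$ is an OR of the inputs to the output gate or of their negations. Let $\mb g$ be the XOR of a uniformly random subset of the arguments of this OR. At every input,
\[
 (-1)^F=2\,\E\bigl[(-1)^{\mb g}\bigr]-1.
\]
Corollary \ref{cor:degree} also gives $\Cor(0,f)\le k^{-2}$. Hence
\[
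 \Cor(F,f)\le3k^{-2}+4\cdot2^{-u}\le\frac{3\eps}{k}+\frac{\eps}{32}<\eps,
\]
a contradiction.
\end{proof}

\section{Upper Bound}

This section gives monotone circuits and formulas for $f_{d-1}$, and then deduces Theorem \ref{thm:main}. We merge adjacent layers of the same type, as in the standard bounded-depth circuits for Parity.

\begin{theorem}\label{thm:upper}
For every $d\ge2$, the function $f_{d-1}$ has at most $k^{27(d-1)}$ variables. It has an explicit monotone depth-$d$ circuit of size at most $2^kk^{27(d-1)}$, and an explicit monotone depth-$d$ formula of size at most $(2^kk^{11})^{d-1}$.
\end{theorem}

\begin{proof}
The number of variables is $N^{d-1}\le k^{27(d-1)}$.

\paragraph{Construction of the circuit.}
We build a circuit $C_h$ of depth $h+1$ for $f_h$, whose output gate is OR for odd $h$ and AND for even $h$. The circuit $C_1$ is the DNF $G$.

Given $C_h$, take $N$ copies of it on disjoint variables. If $h$ is even, then $f_{h+1}=G\circ f_h$, and each term of $G$ is an AND of $k$ of the output gates of these copies. Those gates are themselves ANDs, so we wire each term directly to their inputs and delete the old output gates. We then add one OR gate over the $m$ terms. If $h$ is odd, we use the dual construction with the CNF $G^*$. In both cases the depth grows by one.

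\paragraph{The size of the circuit.}
The function $f_{d-1}$ is built from $\sum_{j=0}^{d-2}N^j\le2N^{d-2}$ copies of $G$ or $G^*$. Each contributes $m$ gates, and there is one output gate. So $C_{d-1}$ has size at most
\[
 1+2mN^{d-2}\le2^kk^{27(d-1)}.
\]
The field $\F_q$ can be constructed by exhaustive search in time $k^{O(1)}$. The terms and all the wires can then be listed in time polynomial in the size of the circuit.

\paragraph{The formula.}
In $C_{d-1}$, the output gate has fan-in $m$, the bottom gates have fan-in $k$, and all other gates have fan-in $km$. Its unfolding therefore has $(km)^{d-1}\le(2^kk^{11})^{d-1}$ leaves, and fewer gates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the circuit of Theorem \ref{thm:upper} for a suitable $k$.

For (i), take $k=\lfloor\log n-27(d-1)\log\log n\rfloor$. Then $\frac12\log n-1\le k\le\log n$, so $k\ge50$ for large $n$. The number of variables and the size are both at most $2^k(\log n)^{27(d-1)}\le n$. For large $n$ we also have
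\[
 2^{k-50}\ge\frac{n}{2^{51}(\log n)^{27(d-1)}}\ge\frac{n}{(\log n)^{27d}},
\]
and Theorem \ref{thm:lower} gives the stated bound.

For (ii), put $z=n^{1/(54d)}$ and $k=\lfloor z/2\rfloor$. The bounds on $d$ give $2^9\le z<\log n$, so $k\ge50$. Both $2^k$ and $k^{27(d-1)}$ are at most $\sqrt n$, so the circuit has at most $n$ variables and $n$ gates. Since $k-50\ge z/4$, Theorem \ref{thm:lower} gives the bound $2^{(d-1)z/4}$. Finally, let $\rho=(\log n)/d$. Then $(d-1)z/\log n=\Omega(2^{\rho/54}/\rho)$, which tends to infinity when $d=o(\log n)$.
\end{proof}

\section{Conclusion}

For fixed $d$, Theorems \ref{thm:lower} and \ref{thm:upper} determine the depth-$d$ formula size of $f_{d-1}$ up to polylogarithmic factors. They do the same for its circuit size, since unfolding shows that any depth-$d$ $\AC^0[\oplus]$ circuit for $f_{d-1}$ has size at least $2^{k-50}$. This gives a nearly exact size hierarchy. The earlier explicit hierarchies \cite{LSSTV,LST} separate formulas of size $s$ from formulas of size $s^{\eps_0}$, for an absolute constant $\eps_0>0$.

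\begin{corollary}\label{cor:hierarchy}
Fix $d\ge2$, and let $s$ be sufficiently large with $s\le2^{n^{1/(27d)}}$. There is an explicit monotone depth-$d$ formula of size at most $s$, on at most $n$ variables, such that every equivalent depth-$d$ $\AC^0[\oplus]$ formula has size at least $s/(\log s)^{O(d)}$. The same holds with circuits in place of formulas throughout.
\end{corollary}

\begin{proof}
Choose the largest $k$ for which the relevant size bound in Theorem \ref{thm:upper} is at most $s$. Then $50\le k\le\log s$, so $f_{d-1}$ has at most $n$ variables. The size bound for $k+1$ exceeds $s$. It also exceeds the corresponding lower bound for $k$, namely $2^{(d-1)(k-50)}$ or $2^{k-50}$, by a factor of at most $k^{O(d)}$.
\end{proof}

Two questions remain. The first is whether the polylogarithmic loss in Theorem \ref{thm:main}(i) can be replaced by a constant depending on $d$. The second is whether the exponent $d-1$ is also optimal for $\AC^0[\mathrm{MOD}_p]$ with $p$ an odd prime. Over $\F_p$, Razborov's polynomial for an OR gate has degree $(p-1)\lceil\log_p(1/\eps)\rceil$. This exceeds $\log_2(1/\eps)$ by a constant factor, so our argument does not give the exact exponent there.

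\end{document}
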